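\documentclass[11pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ej}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pf}{\noindent{\textsc{Proof.}\ }}
\newcommand{\pfend}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\AG}{\operatorname{AG}}
\newcommand{\PG}{\operatorname{PG}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{\textbf{Fano subplanes of planes with a large Desarguesian net}\footnote{Mathematics
Subject Classification: 51E15 (primary), 11T24, 51A35, 51A40, 51E14 (secondary).}}
\author{Claude}
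\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neumann's conjecture states that every finite non-Desarguesian projective plane has a subplane
of order two. We prove it for every plane of order $q$ which has at least $Cq^{71/72}$ parallel
classes in common with the Desarguesian plane, where $C$ is an absolute constant. Nothing is
assumed about the other lines or about collineations. In particular the conjecture holds for
all but finitely many generalized Andr\'e planes.
\end{abstract}

\section*{Introduction.}

The diagonal points of a quadrangle in $\PG(2,q)$ are collinear when $q$ is even and never
collinear when $q$ is odd. A Desarguesian plane of odd order therefore has no subplane of order
two, or \emph{Fano subplane}. Hanna Neumann \cite{Neumann} found that certain Hall planes of odd
order do have such subplanes. The conjecture that every finite non-Desarguesian plane has one
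now carries her name, although it does not appear in her paper; see \cite{Tait}.

The conjecture has mostly been approached one family at a time. Fano subplanes were found in
generalized Hall planes by Rahilly \cite{Rahilly}, in many translation planes by Johnson
\cite{Johnson} and by Fisher and Johnson \cite{FisherJ}, in Figueroa planes by Petrak
\cite{Petrak} and in Hughes planes by Caliskan and Moorhouse \cite{CaliskanM}. Explicit examples
in one sequence of Andr\'e planes appear in \cite{Cycles}. Tait \cite{Tait} treated the planes
of even order which admit an orthogonal polarity.

One of the main sources of finite planes is net replacement: some parallel classes of $\AG(2,q)$
are kept, and the other lines are exchanged for new sets of points. In this paper we prove the
conjecture for every plane obtained in this way, provided that at least $Cq^{71/72}$ of the
$q+1$ classes are kept (Theorem \ref{thm:main}). The proportion kept may thus tend to zero. The
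classes kept and the new lines are both arbitrary, and the result need not be a translation
plane. As a consequence the conjecture holds for all generalized Andr\'e planes of sufficiently
large order, in every characteristic and every dimension (Theorem \ref{thm:andre}). The
conjecture for arbitrary planes remains open.

The geometric starting point is familiar from the work on replaced planes cited above, of which
\cite{FisherJ,Johnson} is the closest to ours. One looks for a quadrangle of the Desarguesian
plane whose six sides have been kept and whose diagonal points lie on a new line. If more than
three quarters of the classes are kept, the pigeonhole principle supplies one. For a sparse set
of classes with no structure, we show that the quadrangles with a given diagonal triangle can be
counted unless two sides of the triangle form an exceptional pair of directions, that exceptional
pairs are rare for \emph{every} set of classes, and that the new lines determine too many pairs
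for all their triangles to be affected.

In \S\ref{sect:review} we fix terminology and state two theorems, of Ball and of Weil, on which
the proof depends. In \S\ref{sect:harm} we reduce the problem to an equation in the
multiplicative group of the field, and illustrate the reduction on the dense case. The
exceptional pairs are counted in \S\ref{sect:bad}, and the main theorem is proved in
\S\ref{sect:good}. Applications are given in \S\ref{sect:andre}.

Throughout, $F$ is the field of order $q$ and characteristic $p$. The notation $X\ll Y$ means
that $X$ is at most an absolute constant times $Y$.

\section{Review of nets and directions}
\label{sect:review}

We call the lines of $\AG(2,q)$ \emph{straight}. Their directions form the projective line
$\PP=F\cup\{\infty\}$, and for a subfield $K$ we write $\PP(K)=K\cup\{\infty\}$. A
\emph{triangle} is a set of three points of $F^2$ which are not on a straight line; its sides
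are always understood to be straight lines. For $L\subseteq F^2$ we denote by $D(L)$ the set of
directions of the straight lines which contain at least two points of $L$.

\begin{defin}
A projective plane $\Pi$ of order $q$ \emph{contains a Desarguesian net of degree} $r$ if there
is a line $\ell_\infty$ of $\Pi$, an identification of the points of the affine plane
$\A=\Pi\setminus\ell_\infty$ with $F^2$, and a set $S\subseteq\PP$ of size $r$, such that every
straight line with direction in $S$ is a line of $\A$.
\end{defin}

The straight lines with a given direction in $S$ form a parallel class of $\A$, so $S$ may be
regarded as a set of points of $\ell_\infty$. We may change coordinates by any invertible linear
map of $F^2$.

\begin{ej}
\label{ej:even}
Let $q$ be even and $r\geq3$. We may assume that $0,1,\infty\in S$. These three points and the
four points of $\{0,1\}^2$ form a Fano subplane of $\Pi$.
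\end{ej}

From here until the statement of Theorem \ref{thm:main} we assume that $q$ is odd, that $S$ is
not empty and that $\Pi$ is not Desarguesian. Then $\A$ has lines which are not straight, and we
call them \emph{curved}. Two points lie on only one line of $\A$, so a curved line $L$ satisfies
$$
D(L)\cap S=\emptyset.
$$
Since $|L|=q$, it meets each straight line with direction in $S$ exactly once. In particular
$r\leq q$. We put
$$
\alpha=r/q\leq1.
$$
In coordinates for which $\infty\in S$, every curved line is the graph of a function $F\to F$.
For odd $q$, the theorem of Ball \cite{Ball}, which completes that of Blokhuis, Ball, Brouwer,
Storme and Sz\H{o}nyi \cite{BBBSS}, gives the following.

\begin{thm}
\label{thm:ball}
Let $L$ be the graph of a function $F\to F$, and suppose that $L$ is not a straight line. Let
$s$ be the largest power of $p$ such that every straight line with direction in $D(L)$ meets $L$
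in a multiple of $s$ points. Then one of the following holds.
\begin{enumerate}
\item[\rm(i)] $s=1$ and $|D(L)|\geq(q+3)/2$.
\item[\rm(ii)] $F$ has a proper subfield $K$ of order $s$, the set $L$ is a coset of a
$K$-subspace of $F^2$, and $|D(L)|\geq q/s+1$.
\end{enumerate}
\end{thm}

We say that $L$ is of \emph{type} (i) or (ii) accordingly. A coset of an additive subgroup has
$s\geq p$ and so is of type (ii).

We use Weil's estimate in the following form; see \cite{Wan}. A Dirichlet character modulo
$h\in K[T]$ is a character of the group of units of $K[T]/(h)$, extended by zero to the
polynomials which are not coprime to $h$.

\begin{thm}
\label{thm:weil}
Let $K$ be a finite field and $\psi$ a nontrivial Dirichlet character modulo $h\in K[T]$. Then
$$
\Bigl|\sum_{t\in K}\psi(T+t)\Bigr|\leq(\deg h-1)\,|K|^{1/2}.
$$
\end{thm}

Characters $\chi$ of $F^*$ are extended to $F$ by $\chi(0)=0$.

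\section{Quadrangles with a given diagonal triangle}
\label{sect:harm}

By a \emph{pair} we mean an ordered pair $(d,e)$ of distinct elements of $\PP\setminus S$.

\begin{defin}
Let $(d,e)$ be a pair, and let $\phi\in\PGL_2(F)$ map $\{0,\infty\}$ onto $\{d,e\}$. The set
$$
R=\{u\in F^* \mid \phi(u)\in S \text{ and } \phi(-u)\in S\}
$$
is a \emph{harmonic set} of $(d,e)$.
\end{defin}

Another choice of $\phi$ replaces $R$ by $aR$ or $aR^{-1}$ for some $a\in F^*$. If $\iota$ is
the involution in $\PGL_2(F)$ which fixes $d$ and $e$, then
\begin{equation}
\label{eq:size}
|R|=|S\cap\iota S|.
\end{equation}

\begin{prop}
\label{prop:fano}
Let $\{P_1,P_2,P_3\}$ be a triangle contained in a curved line $L$. There are harmonic sets
$R_i$ of the pairs of directions of the sides through $P_i$, for $i=1,2,3$, with the following
property. If the equation
\begin{equation}
\label{eq:product}
u_1u_2u_3=1,\qquad u_i\in R_i,
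\end{equation}
has $N$ solutions, then $\Pi$ has at least $N/4$ Fano subplanes which contain $P_1,P_2,P_3$ and
whose six lines other than $L$ are straight.
\end{prop}

\pf
Take homogeneous coordinates $X_1,X_2,X_3$ in $\PG(2,q)$ with $P_1,P_2,P_3$ as the reference
triangle. Let $R_1$ be the set of $u\in F^*$ for which both lines $X_2=\pm uX_3$ have direction
in $S$. These lines pass through the affine point $P_1$. The map which sends $u$ to the
direction of $X_2=uX_3$ is a projectivity, and it takes $0$ and $\infty$ to the directions of
the two sides through $P_1$. These directions lie in $D(L)$ and so not in $S$. Thus $R_1$ is a
harmonic set. Define $R_2$ and $R_3$ by permuting the indices cyclically.

The solutions of $u_1u_2u_3=1$ in $F^*$ correspond to the points $(x_1:x_2:x_3)$ with
$x_1x_2x_3\neq0$, by $u_1=x_2/x_3$, $u_2=x_3/x_1$, $u_3=x_1/x_2$. The four points
$(x_1:\pm x_2:\pm x_3)$ form a quadrangle with diagonal points $P_1,P_2,P_3$ and sides
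$$
X_2=\pm u_1X_3,\qquad X_3=\pm u_2X_1,\qquad X_1=\pm u_3X_2.
$$
Suppose that $u_i\in R_i$ for each $i$. All six sides then have direction in $S$, and a vertex
of the quadrangle is either an affine point or an element of $S$. So the four vertices and the
$P_i$ are seven distinct points of $\Pi$, and the six sides are distinct lines of $\Pi$, with the
same incidences as in $\PG(2,q)$. The line $L$ is different from the six sides and contains
$P_1,P_2,P_3$. This gives a Fano subplane. Each quadrangle arises from four solutions, one for
each vertex.
\pfend

When $S$ is large, nothing more is needed.

\begin{prop}
\label{prop:dense}
If $r>3(q-1)/4$, then every triangle contained in a curved line lies in a Fano subplane of $\Pi$.
\end{prop}

\pf
In \eqref{eq:size}, both $S$ and $\iota S$ lie in $\PP\setminus\{d,e\}$. Hence
$|R_i|\geq2r-(q-1)>(q-1)/2$. For any $u_3\in R_3$, the subsets $R_1$ and $(u_3R_2)^{-1}$ of $F^*$
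must therefore meet.
\pfend

For smaller $S$, equation \eqref{eq:product} can fail to have a solution, either because some
$R_i$ is small or because the $R_i$ correlate with a character. We give names to these two
possibilities.

\begin{defin}
Let $R$ be a harmonic set of the pair $(d,e)$. The pair is \emph{thin} if $|R|<\alpha^2q/2$. It
is \emph{biased} if
$$
\Bigl|\sum_{u\in R}\chi(u)\Bigr|>\alpha^4q/8
$$
for some nontrivial character $\chi$ of $F^*$. It is \emph{bad} if it is thin or biased. A
triangle contained in a curved line is \emph{good} if no two of its sides have directions which
form a bad pair.
\end{defin}

These notions do not depend on the choice of $R$, on the order of $d$ and $e$, or on the
coordinates in $F^2$.

\begin{prop}
\label{prop:count}
A good triangle lies in at least $\alpha^6q^2/64$ Fano subplanes of the kind described in
Proposition \ref{prop:fano}.
\end{prop}

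\pf
Write $\widehat R_i(\chi)=\sum_{u\in R_i}\chi(u)$. By orthogonality of characters,
$$
N=\frac1{q-1}\sum_\chi\widehat R_1(\chi)\widehat R_2(\chi)\widehat R_3(\chi),
\qquad
\sum_\chi|\widehat R_i(\chi)|^2=(q-1)|R_i|.
$$
Put $m=(|R_2||R_3|)^{1/2}$, so that $m\geq\alpha^2q/2$. We separate the trivial character and
apply the Cauchy--Schwarz inequality to the rest, obtaining
$$
N\geq\frac{|R_1|\,m^2}{q-1}-\frac{\alpha^4q}{8}\,m
\geq m\Bigl(\frac{\alpha^4q}{4}-\frac{\alpha^4q}{8}\Bigr)\geq\frac{\alpha^6q^2}{16}.
$$
Now use Proposition \ref{prop:fano}.
\pfend

\section{Bad pairs of directions}
\label{sect:bad}

We need to count bad pairs both in $\PP$ and in a Baer subline, and we do the two counts
together. In this section $K$ is a subfield of $F$, of order $n$, and one of the following holds:
\begin{itemize}
\item $K=F$, in which case we put $\Omega=\PP$;
\item $[F:K]=2$ and $S\cap\PP(K)=\emptyset$, in which case we put $\Omega=\PP\setminus\PP(K)$.
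\end{itemize}
In either case $S\subseteq\Omega$.

The estimate for thin pairs is a mixing argument of the kind used for quasirandom groups
\cite{Gowers:qr}. We need the following facts from the character table of $G=\PGL_2(K)$; see
\cite[\S5.2]{FultonH}. The characters of degree one are trivial on the subgroup $G_0=\PSL_2(K)$,
which has index two. Every other irreducible character has degree at least $n-1$, and its values
away from the identity have modulus at most $2$.

\begin{lem}
\label{lem:thin}
There are at most $128\,\alpha^{-2}n$ thin pairs $(d,e)$ with $d,e\in\PP(K)$.
\end{lem}

\pf
The group $G_0$ is transitive on $\Omega$. This is clear if $K=F$. Otherwise $G$ is transitive,
and the stabilizer of a point is a torus $F^*/K^*$. The determinant on this torus is given by the
norm $F^*\to K^*$, which is surjective, so the stabilizer is not contained in $G_0$.

Let $f=1_S-r/|\Omega|$, regarded as a function on $\Omega$. Then $\|f\|^2\leq r$ for the counting
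inner product. Since $f$ has sum zero and $G_0$ is transitive, $f$ has no component in a
representation of degree one. The Schur orthogonality relations therefore give
\begin{equation}
\label{eq:schur}
\frac1{|G_0|}\sum_{g\in G_0}\langle f,gf\rangle^2
\leq\frac2{|G|}\sum_{g\in G}\langle f,gf\rangle^2\leq\frac{2\|f\|^4}{n-1}.
\end{equation}
The left side is the squared norm of the projection of $f\otimes f$ on the $G_0$-invariant
vectors.

Let $I$ be the set of involutions in $G$ with two fixed points in $\PP(K)$. It is a conjugacy
class of size $n(n+1)/2$. The average $A$ of its elements is central in the group algebra. It
acts on each irreducible representation of degree greater than one as a scalar of modulus at most
$2/(n-1)$, and on the others as $\pm1$. Together with \eqref{eq:schur} this gives
$$
\frac1{|I|}\sum_{\iota\in I}\langle f,\iota f\rangle^2
=\langle f\otimes f,\,A(f\otimes f)\rangle\leq\frac{4\|f\|^4}{n-1}\leq\frac{4\alpha^2q^2}{n-1}.
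$$
Now $\langle f,\iota f\rangle=|S\cap\iota S|-r^2/|\Omega|$, and
$r^2/|\Omega|\geq\alpha^2q^2/(q+1)\geq3\alpha^2q/4$. If the fixed points of $\iota$ form a thin
pair, then $|\langle f,\iota f\rangle|>\alpha^2q/4$ by \eqref{eq:size}. The proportion of such
$\iota$ in $I$ is thus at most $64\alpha^{-2}/(n-1)$. Each accounts for two pairs, and
$n+1\leq2(n-1)$.
\pfend

For biased pairs the difficulty is that the character may vary with the pair in an arbitrary way.
We fix one direction of the pair, so that the involutions become the reflections $x\mapsto2c-x$,
and take a fourth moment as in Gowers's treatment of four-term progressions \cite{Gowers:4ap}.
This leaves a free variable along which the four characters involved do not change.

\begin{lem}
\label{lem:biased}
For each $d\in\PP(K)\setminus S$ there are at most $40960\,\alpha^{-12}n^{1/2}$ elements
$e\in\PP(K)$ for which $(d,e)$ is a biased pair.
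\end{lem}

\pf
Applying an element of $\PGL_2(K)$, we may assume that $d=\infty$. Let $f$ now be the indicator
function of $S\subseteq F$, and let $B$ be the set of $c\in K$ for which $(\infty,c)$ is a biased
pair. We use the harmonic set defined by $\phi(u)=c+u$. For each $c\in B$ there are a nontrivial
character $\chi_c$ and a complex number $w_c$ of modulus one such that
\begin{equation}
\label{eq:bias}
w_c\sum_{u\in F}f(c+u)f(c-u)\chi_c(u)>\alpha^4q/8.
\end{equation}

For an additive coset $X$ of $K$ in $F$, define a matrix $M_X$ with rows indexed by $X$ and
columns indexed by $-X$ as follows. Every element of $X\times(-X)$ is uniquely of the form
$(c+u,c-u)$ with $c\in K$ and $u\in X$. Put
$$
M_X(c+u,c-u)=\begin{cases}w_c\chi_c(u)&\text{if } c\in B,\\ 0&\text{otherwise.}\end{cases}
$$
If $K=F$ there is one coset. If $K\neq F$ then $f$ vanishes on $K$, and we omit the coset $X=K$
in what follows. Summing \eqref{eq:bias} over $B$ gives
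\begin{equation}
\label{eq:norm}
\frac{\alpha^4q}{8}|B|\leq\sum_X\|M_X\|\,\|f|_X\|\,\|f|_{-X}\|\leq\alpha q\,\max_X\|M_X\|,
\end{equation}
where $\|M_X\|$ is the operator norm.

Fix $X=z+K$ and write $M=M_X$. Notice that $K[z]=F$. We have
$$
\|M\|^4\leq\operatorname{tr}(MM^*MM^*)
=\sum_{x,x',y,y'}M(x,y)\,\overline{M(x',y)}\,M(x',y')\,\overline{M(x,y')}.
$$
Substitute $x=c+u$, $y=c-u$, $x'=x+2a$ and $y'=y+2b$, where $a,b,c\in K$ and $u\in X$. A triple
$(a,b,c)$ contributes only if $c$, $c+a$, $c+b$ and $c+a+b$ all lie in $B$, so at most $|B|^3$
triples contribute. Up to a factor of modulus one, the contribution is
\begin{equation}
\label{eq:inner}
\sum_{u\in X}\chi_c(u)\,\overline{\chi_{c+a}(u+a)}\,\chi_{c+a+b}(u+a-b)\,
\overline{\chi_{c+b}(u-b)}.
\end{equation}
At most $3|B|^2$ of these triples have $a=0$, $b=0$ or $a=b$. For them we bound \eqref{eq:inner}
by $n$.

For any other triple, $z$ is different from $z+a$, $z+a-b$ and $z-b$. Nor is it conjugate to
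any of them over $K$. Indeed, if $K\neq F$ and $\bar z$ is the conjugate of $z$, then $\bar z-z$
is nonzero and of trace zero, so it is not in $K$. Let $h$ be the product of the distinct minimal
polynomials over $K$ of these four elements, so that $\deg h\leq8$. Then
$$
\psi(g)=\chi_c(g(z))\,\overline{\chi_{c+a}(g(z+a))}\,\chi_{c+a+b}(g(z+a-b))\,
\overline{\chi_{c+b}(g(z-b))}
$$
is a Dirichlet character modulo $h$. By the Chinese remainder theorem we can prescribe
$g(z)\in F^*$ while keeping the other three values equal to $1$, so $\psi$ is nontrivial. The sum
\eqref{eq:inner} is $\sum_{t\in K}\psi(T+t)$, and by Theorem \ref{thm:weil} it has modulus at
most $7n^{1/2}$.

Combining these bounds with \eqref{eq:norm}, we find
$$
(\alpha^3/8)^4|B|^4\leq7|B|^3n^{1/2}+3|B|^2n.
$$
If $|B|\leq n^{1/2}$ there is nothing to prove. Otherwise the right side is at most
$10|B|^3n^{1/2}$, and the lemma follows.
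\pfend

\section{Good triangles}
\label{sect:good}

We now assume that $r\geq Cq^{71/72}$, where $C$ is a sufficiently large absolute constant. The
constants implied by $\ll$ do not depend on $C$. Since $\alpha\leq1$, we have
\begin{equation}
\label{eq:C}
\alpha^{-12}q^{-1/6}\leq C^{-12},\qquad q\geq C^{72}.
\end{equation}
We treat the two types of curved line in Theorem \ref{thm:ball} separately.

\begin{prop}
\label{prop:linear}
A curved line of type {\rm(ii)} contains at least $q^3/120$ good triangles.
\end{prop}

\pf
Let the line $L$ be a coset of the $K$-subspace $W$, where $|K|=s\geq3$, and write $D=D(L)$. A
direction in $D$ contains either exactly $s-1$ or at least $s^2-1$ nonzero vectors of $W$. In the
first case we call the direction and its $s-1$ vectors \emph{light}. If there are $j$ light
directions then $(s-1)j+(s^2-1)(|D|-j)\leq q$. Since $|D|\geq q/s$, the number of light vectors is
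$$
(s-1)j\geq\frac{(s^2-1)|D|-q}{s}\geq\frac{s^2-s-1}{s^2}\,q\geq\frac{5q}{9}.
$$
For each $v\in W$ there are therefore at least $2(5q/9)-q=q/9$ light vectors $w$ such that $w-v$
is light. So there are at least $5q^2/81$ choices of $(v,w)$ for which $v$, $w$ and $w-v$ are
all light.

We discard those for which $v$ and $w$ have the same direction; there are at most
$qs\leq q^{3/2}$ of them. We also discard those for which two of $v$, $w$, $w-v$ have directions
forming a bad pair. Any two of the three vectors determine $(v,w)$, so this removes at most
$3s^2\beta$ choices, where $\beta$ is the number of bad pairs with both directions in $D$.

Suppose first that $[F:K]=2$. Then $W$ has a $K$-basis of two vectors, and they are independent
over $F$ because $L$ is not straight. After a change of coordinates, $W=K^2$ and $D=\PP(K)$.
Lemmas \ref{lem:thin} and \ref{lem:biased}, applied to the subfield $K$, give
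$\beta\ll\alpha^{-12}s^{3/2}$. Hence
$$
s^2\beta\ll\alpha^{-12}q^{7/4}.
$$
Otherwise $s\leq q^{1/3}$. We have $|D|\leq(q-1)/(s-1)\leq2q/s$, and the same lemmas, applied to
$F$ itself, give
$$
s^2\beta\ll s^2\bigl(\alpha^{-2}q+|D|\,\alpha^{-12}q^{1/2}\bigr)\ll\alpha^{-12}q^{11/6}.
$$

In both cases \eqref{eq:C} shows that the number of choices discarded is $\ll C^{-12}q^2$. For
large $C$, at least $q^2/20$ remain. For each of them and each $P\in L$, the triangle
$\{P,P+v,P+w\}$ is good, and each triangle is obtained at most six times.
\pfend

For lines of type (i) we first show that many pairs of points lie on straight lines which meet
the curved line only a few times. Put $t=16/\alpha$. A \emph{short secant} of $L$ is a straight
line which contains at least $2$ and at most $t$ points of $L$. The use of power sums in the next
proof goes back to R\'edei \cite{Redei}.

\begin{lem}
\label{lem:short}
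A curved line $L$ of type {\rm(i)} has at least $\alpha^2q^2/256$ short secants. At least
$\alpha q^2/8$ ordered pairs of distinct points of $L$ lie on short secants.
\end{lem}

\pf
Choose coordinates with $\infty\in S$. For $0\leq j\leq r-2$ consider the polynomial
$\sum_{(x,y)\in L}(y-Tx)^j$, of degree at most $j$ in $T$. At each of the $r-1$ elements of
$S\cap F$ its value is $\sum_{v\in F}v^j$, which is zero because $j\leq q-2$. So the polynomial
vanishes identically.

Fix $m\in D(L)$, and let $\mu_v$ be the number of points of $L$ on the line $y=mx+v$. By what we
have just shown,
$$
\sum_{v\in F}(\mu_v-1)v^j=0\quad\text{in } F,\qquad 0\leq j\leq r-2.
$$
Since $m\in D(L)$ and $\sum\mu_v=q$, some $\mu_v$ is zero. The coefficients $\mu_v-1$ are
therefore not all zero in $F$, and by Vandermonde's determinant at least $r$ of them are nonzero.
Put $E=\sum_{\mu_v\geq2}(\mu_v-1)$. There are exactly $E$ values of $v$ with $\mu_v=0$ and at
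most $E$ with $\mu_v\geq2$. Hence $E\geq r/2$.

Let $\nu_L(m)=\sum_v\mu_v(\mu_v-1)$ be the number of ordered pairs of points of $L$ with
direction $m$. The sum of these numbers over $D(L)$ is $q(q-1)$, and $|D(L)|>q/2$. So at least
$q/4$ directions $m\in D(L)$ have $\nu_L(m)\leq4q$. For such a direction the terms with $\mu_v>t$
contribute at most $4q/t=r/4$ to $E$, and the short secants contribute at least $r/4$. There are
thus at least $r/(4t)=\alpha^2q/64$ short secants with direction $m$, and they carry at least
$r/2$ ordered pairs. Summing over these directions gives both statements.
\pfend

A set which meets every line of the net exactly once need not contain a good triangle (see
Remark \ref{rem:average}). For type (i) we therefore average over the curved lines of the plane.

\begin{prop}
\label{prop:nonlinear}
If every curved line is of type {\rm(i)}, then some curved line contains at least
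$\alpha^2q^3/768$ good triangles.
\end{prop}

\pf
A short secant of a curved line is not a line of $\A$. Since $\A$ and $\AG(2,q)$ have the same
number of lines, Lemma \ref{lem:short} shows that there are at least $\alpha^2q^2/256$ curved
lines.

For $d\in\PP\setminus S$ let $\delta(d)$ be the number of $e$ for which $(d,e)$ is a bad pair.
Lemmas \ref{lem:thin} and \ref{lem:biased}, with $K=F$, give
$\sum_d\delta(d)\ll\alpha^{-12}q^{3/2}$. There are fewer than $q^3$ ordered pairs of points with
a given direction $d$, and each lies on one line of $\A$. So $\sum_L\nu_L(d)\leq q^3$, where $L$
runs over the curved lines. It follows that some curved line $L$ satisfies
\begin{equation}
\label{eq:chooseL}
\sum_d\nu_L(d)\delta(d)\ll\alpha^{-14}q^{5/2}.
\end{equation}

Consider the triples $(P,Q,Q')$ of points of this line for which $Q\neq P\neq Q'$ and both $PQ$
and $PQ'$ are short secants. By Lemma \ref{lem:short} and the Cauchy--Schwarz inequality there
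are at least $\alpha^2q^3/64$ of them. At most $tq^2$ have $PQ=PQ'$, and the others are
triangles.

In such a triangle, at least one of any two sides is a short secant. If the triangle is not good,
its vertices can therefore be labelled $O,Y,Z$ so that $OY$ is a short secant and the directions
of $OZ$ and $OY$ form a bad pair. If $OZ$ has direction $d$, there are $\nu_L(d)$ choices for
$(O,Z)$, then $\delta(d)$ choices for the direction of $OY$, and then at most $t$ choices for $Y$.
By \eqref{eq:chooseL}, the number of our triples which are not good triangles is at most
$$
tq^2+6t\sum_d\nu_L(d)\delta(d)\ll\alpha^{-15}q^{5/2}.
$$
By \eqref{eq:C} we have $\alpha^{-17}q^{-1/2}\leq(\alpha^{-12}q^{-1/6})^3\leq C^{-36}$, so this
number is $\ll C^{-36}\alpha^2q^3$. For large $C$, at least $\alpha^2q^3/128$ triples remain, and
each triangle is counted at most six times.
\pfend

We can now prove the main result. Here $q$ may be of either parity.

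\begin{thm}
\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\Pi$ be a non-Desarguesian
projective plane of order $q$ which contains a Desarguesian net of degree $r\geq Cq^{71/72}$.
Then $\Pi$ has a Fano subplane. If $q$ is odd, it has at least $2^{-16}(r/q)^8q^5$ of them.
\end{thm}

\pf
For even $q$ use Example \ref{ej:even}. Let $q$ be odd. There is a curved line, and by Theorem
\ref{thm:ball} either Proposition \ref{prop:linear} or Proposition \ref{prop:nonlinear} applies.
So some curved line $L$ contains at least $\alpha^2q^3/768$ good triangles. By Proposition
\ref{prop:count}, each of them lies in at least $\alpha^6q^2/64$ Fano subplanes. Such a subplane
has exactly three points on $L$, so different triangles give different subplanes. Finally,
$768\cdot64<2^{16}$.
\pfend

\begin{rem}
\label{rem:average}
Let $H$ be an additive subgroup of index $p$ in $F$, and take $S=H$. The set
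$(\{0\}\times H)\cup(\{1\}\times(F\setminus H))$ meets every straight line with direction in $S$
exactly once. Every triangle in it has a vertical side and a side with direction $c\notin H$. The
harmonic sets of $(\infty,c)$ are empty, since $c+u$ and $c-u$ cannot both lie in $H$. Thus
Proposition \ref{prop:nonlinear} needs more than the relation of a single curved line to the net.
\end{rem}

\section{Generalized Andr\'e planes}
\label{sect:andre}

A \emph{generalized Andr\'e plane} \cite{Foulser} is a translation plane on $F^2$ whose lines
through the origin are $x=0$ and
$$
y=m\,x^{\sigma(m)},\qquad m\in F,
$$
where each $\sigma(m)$ is an automorphism of $F$. The class contains the Andr\'e planes, and so
the Hall planes, as well as the planes over Dickson nearfields.

\begin{thm}
\label{thm:andre}
With at most finitely many exceptions, every finite non-Desarguesian generalized Andr\'e plane has
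a Fano subplane.
\end{thm}

\pf
The field $F$ has at most $\log_2q$ automorphisms, so one of them, say $\sigma$, is equal to
$\sigma(m)$ for at least $q/\log_2q$ values of $m$. The additive bijection
$(x,y)\mapsto(x^\sigma,y)$ takes the corresponding parallel classes to classes of straight lines.
So the plane contains a Desarguesian net of degree at least $q/\log_2q$. This exceeds
$Cq^{71/72}$ for all large $q$, and there are only finitely many planes of each order.
\pfend

In the same way, fix $\varepsilon>0$ and let $q$ be large. Theorem \ref{thm:main} applies to every
non-Desarguesian plane obtained from $\AG(2,q)$ by replacing nets of total degree at most
$(1-\varepsilon)q$, whether these are reguli, nests, hyper-reguli or a mixture. Since the Fano
plane is self-dual, the duals of all these planes also have Fano subplanes.

For translation planes the count in Theorem \ref{thm:main} can be improved.

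\begin{thm}
Let $q$ be odd, and let $\A$ be an affine plane on $F^2$ whose lines are the cosets of $q+1$
additive subgroups. Suppose that exactly $r$ of these subgroups are straight lines, and that
$r\geq Cq^{71/72}$. Then the projective completion of $\A$ has at least
$$
2^{-13}(r/q)^6(q+1-r)\,q^6
$$
Fano subplanes.
\end{thm}

\pf
There are $(q+1-r)q$ curved lines, and we may assume that this number is positive. The arguments
of \S\S\ref{sect:harm}--\ref{sect:good} use the hypothesis that the plane is not Desarguesian
only for the existence of a curved line, so they apply. Every curved line is of type (ii). By
Propositions \ref{prop:linear} and \ref{prop:count}, it is the only curved line in at least
$\alpha^6q^5/7680$ Fano subplanes.
\pfend

Thus when $r/q$ stays away from $0$ and $1$, the number of Fano subplanes is at least a constant
times $q^7$. This is the order of magnitude one would obtain if the diagonal points of a
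quadrangle were collinear with probability $1/q$.

The constant $C$ is effective but large, and we have not tried to optimize it or the exponent
$71/72$. For small odd orders we obtain only Proposition \ref{prop:dense}. The method needs a
Desarguesian net of large degree, and so does not apply to semifield planes in general.

\end{document}
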